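\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Sn}{\mathcal S(n)}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\bra}[2]{\langle #1,#2\rangle}
\newcommand{\Ga}{G\aa rding}

\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{main}[theorem]{THE MAIN THEOREM}
\newtheorem{basic}[theorem]{Basic Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Optimal majorization for nonlinear operators]
{Optimal majorization for nonlinear operators without the central ray hypothesis}
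\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be an arbitrary \Ga--Dirichlet operator of degree $N$ on symmetric $n\times n$ matrices. We find the best lower bound for $\fg(A)/\fg(I)$ in terms of the spectra of $A$ and $D_I\log\fg$, and the largest cone on which it applies. We also find, in closed form, the best constant $C$ depending on $D_I\log \fg$ in
\[
\fg(A)^{1/N}\ \ge\ C\,\fg(I)^{1/N}(\det A)^{1/n}\qquad\forall\,A>0.
\]
For $I$-central operators the lower bound is strictly stronger than that of Harvey and Lawson unless $n$ divides $N$. On positive matrices, hyperbolicity can be replaced by the Rayleigh inequalities. Finally, the only complete hyperbolic polynomials which can take the place of $\det$ in the Harvey--Lawson theorem are products of Jordan algebra determinants.
\end{abstract}

\maketitle

\section{Introduction.}

Our subject is the comparison of a polynomial elliptic operator $\fg(D^2u)$ with the Monge--Amp\`ere operator. We write $\Sn$ for the real symmetric $n\times n$ matrices, with $\bra AB=\tr AB$, and $D_AF$ for the gradient of $F$ at $A$.

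\begin{defn}
A real homogeneous polynomial $\fg$ of degree $N\ge1$ on $\Sn$ is {\bf $I$-hyperbolic} if $\fg(I)>0$ and, for every $A$,
\[
\fg(tI+A)=\fg(I)\prod_{j=1}^N\bigl(t+\lambda_j(A)\bigr)
\]
with real eigenvalues $\lambda_1(A)\ge\dots\ge\lambda_N(A)$. It is a {\bf \Ga--Dirichlet operator} if, in addition, its \Ga\ cone $\G=\{\lambda_N>0\}$ contains every $A>0$.

The matrix $M=D_I\log\fg$ represents the \Ga\ Laplacian, that is, $\sum_j\lambda_j(A)=\bra MA$. Hence $M\ge0$ and $\tr M=N$. The vector $m=(m_1\le\dots\le m_n)$ of eigenvalues of $M$ will be called the {\bf type} of $\fg$. The operator is {\bf $I$-central} if its type is $\frac Nn\one$, where $\one=(1,\dots,1)$.
\end{defn}

Harvey and Lawson \cite{HL3}, extending their work \cite{HL2} on invariant operators, proved that every $I$-central \Ga--Dirichlet operator satisfies
\begin{equation}\label{HL}
\fg(A)^{1/N}\ \ge\ \fg(I)^{1/N}(\det A)^{1/n}\qquad\forall\,A>0.
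\end{equation}
This supplies the structure condition for the estimates of Guo, Phong and Tong \cite{GPT}, and it leads to Alexandrov estimates \cite{HP}. Pham \cite{Ph} carried \eqref{HL} over to Euclidean Jordan algebras, and showed that its analogue for $\sigma_k$ fails when $3\le k\le n-1$. Fang, Ma and Wu \cite{FMW}, working with a larger class of operators on hermitian matrices, showed that \eqref{HL} holds with some positive constant exactly when a semistability inequality holds for every subspace.

Here we make no assumption on the type, and we determine the optimal inequality for each type. It is built from the following averages.

\begin{defn}
Let $w\in\R^n$ have non-negative entries with sum $N$. Set $s_0(w)=0$ and $s_k(w)=w_1+\dots+w_k$. For $1\le j\le N$, $1\le k\le n$ and $x\in\R^n$ put
\[
\pi_{jk}(w)=\text{length of }[j-1,j]\cap[s_{k-1}(w),s_k(w)],
\qquad
\mu_j(w,x)=\sum_{k=1}^n\pi_{jk}(w)\,x_k .
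\]
The matrix $\pi(w)$ is the north-west corner matrix of transportation theory. Its row sums are $1$ and its column sums are the $w_k$. With $\kappa_{jk}=\pi_{jk}(\frac Nn\one)$, define
\begin{equation}\label{C}
C(m)=\prod_{\kappa_{jk}>0}\left(\frac{\pi_{jk}(m)}{\kappa_{jk}}\right)^{\kappa_{jk}/N}.
\end{equation}
\end{defn}

Throughout, $a=(a_1\ge\dots\ge a_n)$ is the vector of ordinary eigenvalues of $A\in\Sn$. Thus $a$ and $m$ are oppositely ordered.

\begin{main}\label{main}
Let $\fg$ be any \Ga--Dirichlet operator on $\Sn$, of degree $N$ and type $m$.

{\rm(a)} For all $A\in\Sn$ and $1\le l\le N$, \ $\sum_{j\ge l}\lambda_j(A)\ge\sum_{j\ge l}\mu_j(m,a)$.

{\rm(b)} If $\mu_N(m,a)>0$, in particular if $A>0$, then $A\in\G$ and
\begin{equation}\label{stair}
\fg(A)\ \ge\ \fg(I)\,\mu_1(m,a)\cdots\mu_N(m,a).
\end{equation}

{\rm(c)} One has
\begin{equation}\label{det}
\fg(A)^{1/N}\ \ge\ C(m)\,\fg(I)^{1/N}(\det A)^{1/n}\qquad\forall\,A>0,
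\end{equation}
and $C(m)>0$ if and only if
\begin{equation}\label{pos}
m_1+\dots+m_k\ >\ \lceil kN/n\rceil-1\qquad\text{for }k=1,\dots,n-1.
\end{equation}

{\rm(d)} All of this is optimal. For every $m=(0\le m_1\le\dots\le m_n)$ with sum $N$ and every $A\in\Sn$, some \Ga--Dirichlet operator of type $m$ has $\lambda_j(A)=\mu_j(m,a)$ for all $j$. For every $M\ge0$ of trace $N$, there is a \Ga--Dirichlet operator with $D_I\log\fg=M$ for which the constant in \eqref{det} cannot be increased.
\end{main}

Since $C(\frac Nn\one)=1$, inequality \eqref{HL} is the central case of \eqref{det}. Even in that case the theorem says more. The symbol $\prec$ denotes majorization of vectors.

\begin{cor}\label{central}
Fix $n$, $N$ and $A\in\Sn$, and put $\mu_j=\mu_j(\frac Nn\one,a)$. Let $\fg$ range over the $I$-central \Ga--Dirichlet operators of degree $N$.

{\rm(a)} The vectors $\lambda(A)$ which occur are exactly the decreasing vectors $y\prec\mu$.

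{\rm(b)} $A$ lies in all the \Ga\ cones if and only if $\mu_N>0$. In that case the minimum of $\fg(A)/\fg(I)$ is $\mu_1\cdots\mu_N$.

{\rm(c)} For $A>0$ this minimum exceeds $(\det A)^{N/n}$, unless the multiplicity of every eigenvalue of $A$ is divisible by $n/\gcd(n,N)$. If $\gcd(n,N)=1$, then
\begin{equation}\label{gain}
\fg(A)^{1/N}\ \ge\ \frac1n\Bigl(\frac{a_1}{a_n}\Bigr)^{\frac1{nN}}\fg(I)^{1/N}(\det A)^{1/n}.
\end{equation}
\end{cor}

For $N\le n$, the condition $\mu_N>0$ says that the lowest $n/N$ eigenvalues of $A$ have positive sum, the last one being counted fractionally. In Section 5 we use this cone and \eqref{gain} to lower the exponent in the Alexandrov estimate below $n$, when $N\le n/2$ is prime to $n$. We also show there that, by moving the base point, \eqref{det} recovers the best constant of each individual operator.

The proof of \eqref{HL} in \cite{HL3} uses hyperbolicity only to see that the polynomials
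\[
p_h(x)=\fg\bigl(h\operatorname{diag}(x)h^t\bigr),\qquad h\in{\rm O}(n),
\]
have non-negative coefficients. That condition does not imply \eqref{stair} (Example \ref{ex2}), but the following one does. A polynomial $p$ on $\R^n$ with non-negative coefficients is {\bf Rayleigh} (see \cite{BH}, \cite{FM}) if each derivative $q=\partial^\alpha p$, $|\alpha|\ge0$, satisfies
\begin{equation}\label{ray}
q\,\partial_i\partial_jq\ \le\ \partial_iq\,\partial_jq\quad\text{on }\R^n_{\ge0},\qquad 1\le i,j\le n .
\end{equation}
This class contains the \Ga\ polynomials in the wider sense of Fang and Ma which have non-negative coefficients \cite[Thm.~2.5]{FM}.

\begin{theorem}\label{thmray}
Let $\fg\ne0$ be a real homogeneous polynomial of degree $N\ge1$ on $\Sn$, not necessarily hyperbolic, such that every $p_h$ is Rayleigh. Let $m$ be the increasing spectrum of $D_I\log\fg$. Then \eqref{stair} and \eqref{det} hold for all $A>0$.
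\end{theorem}

Our last result concerns the right hand side of \eqref{HL}. Let $\fh$ be hyperbolic of degree $d\ge1$ with respect to a point $e$ of a finite dimensional real vector space $V$, with $\fh(e)=1$ and \Ga\ cone $K$. Assume that $\fh$ is {\bf complete}, i.e., only $x=0$ has all eigenvalues zero. Call an $e$-hyperbolic polynomial $\fg$ of degree $N\ge1$ {\bf $\fh$-central} if its \Ga\ cone contains $K$ and $\frac1ND_e\log\fg=\frac1dD_e\log\fh$.

\begin{theorem}\label{jordan}
The following are equivalent.

{\rm(1)} Every $\fh$-central $\fg$ satisfies $\fg^{1/N}\ge\fg(e)^{1/N}\fh^{1/d}$ on $K$.

{\rm(2)} For every $\fh$-central $\fg$ there is some $c>0$ with $\fg^{1/N}\ge c\,\fh^{1/d}$ on $K$.

{\rm(3)} $V$ has the structure of a Euclidean Jordan algebra with unit $e$, for which $\fh$ is a product of positive integer powers of the determinants of its simple ideals.
\end{theorem}

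\begin{note}[Related work]
The closest antecedents of the Main Theorem concern real stable polynomials. Gurvits and Leake \cite{GL}, and then Gurvits, Klein and Leake \cite{GKL}, bounded $\inf_{x>0}p(x)/x^\alpha$ from below in terms of $D_\one p$, for integer exponents $\alpha$. When $n$ divides $N$, inequality \eqref{det} for hyperbolic $\fg$ can be deduced from \cite{GKL}. Our Basic Lemma \ref{basic} is a form of the productization theorem of \cite{GL}, and the relation $\lambda(A)\prec a$ in the central case with $N=n$ goes back to Gurvits and Br\"and\'en (see \cite[\S6]{GL}). What we add is the explicit pointwise optimum for every type, the exact constant in every degree, and the extension to Rayleigh polynomials, where there are no real eigenvalues to work with.

In Theorem \ref{jordan}, the implication (3)$\Rightarrow$(1) with all powers equal to one is Pham's theorem. The new part is the converse. Its first step generalizes Pham's counterexample for $\sigma_k$. Its second step is a rigidity statement obtained by Wei \cite{We}, of which we include a short proof.
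\end{note}

\section{The Proof.}

We first replace $\fg$, at one given matrix, by a product of linear operators. We then find the smallest such product, and finally compare it with the determinant.

We use these facts from \Ga's theory (\cite{Ga}, \cite{HL1}). If $\fg$ is $e$-hyperbolic on $V$, then its cone $\G$ is open and convex, and $\fg$ is hyperbolic with respect to each point of $\G$, with the same cone. The ordered eigenvalues are continuous, and
\begin{equation}\label{mono}
\lambda_j(tx+se)=t\lambda_j(x)+s\quad(t\ge0),\qquad
\lambda_j(x+y)\ge\lambda_j(x)\quad(y\in\overline\G).
\end{equation}
Given an inner product on $V$, let $\G^*=\{P:\bra Py\ge0\ \ \forall\,y\in\G\}$.

\begin{basic}\label{basic}
Let $\fg$ be $e$-hyperbolic of degree $N$ on $V$, and let $x\in V$. There are $P_1,\dots,P_N\in\G^*$ with
\[
\bra{P_j}e=1,\qquad\bra{P_j}x=\lambda_j(x),\qquad P_1+\dots+P_N=D_e\log\fg .
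\]
If all the $\lambda_j$ are differentiable at $x$, one can take $P_j=D_x\lambda_j$.
\end{basic}

\begin{proof}
Suppose that the $\lambda_j$ are differentiable at $x$, and let $P_j=D_x\lambda_j$. Differentiating \eqref{mono} gives $P_j\in\G^*$ and the first two equations. The third follows by differentiating $\sum_j\lambda_j(x)=\bra{D_e\log\fg}x$.

By \eqref{mono} we have $\lambda_N(y)\le\lambda_j(x+y)-\lambda_j(x)\le\lambda_1(y)$ for all $x,y$. So the $\lambda_j$ are Lipschitz, and the points just treated are dense. The set $\{P\in\G^*:\bra Pe=1\}$ is compact because $e$ is interior to $\G$. The general case follows by taking limits.
\end{proof}

For decreasing vectors $y,z\in\R^N$, the relation $y\prec z$ means that $\sum_{j\le l}y_j\le\sum_{j\le l}z_j$ for all $l$, with equality for $l=N$. It holds if and only if $y=Tz$ for a doubly stochastic matrix $T$ (see \cite{MOA}). By concavity of the logarithm,
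\begin{equation}\label{kar}
y\prec z\ \text{ and }\ z_N>0\quad\Longrightarrow\quad y_N>0\ \text{ and }\ \textstyle\prod y_j\ge\prod z_j .
\end{equation}

\begin{lemma}\label{mu}
Let $x_1\ge\dots\ge x_n$. Then:

{\rm(i)} $\mu_1(w,x)\ge\dots\ge\mu_N(w,x)$.

{\rm(ii)} If $s_k(w)\ge s_k(w')$ for all $k$, then $\mu_j(w,x)\ge\mu_j(w',x)$ for all $j$.

{\rm(iii)} $\sum_{j\le l}\mu_j(w,x)=l\,x_n+\sum_{k<n}(x_k-x_{k+1})\min\{l,s_k(w)\}$.
\end{lemma}

\begin{proof}
All three are read off from the summation by parts
\[
\mu_j(w,x)=x_n+\sum_{k<n}(x_k-x_{k+1})\cdot\text{length}\bigl([j-1,j]\cap[0,s_k(w)]\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Parts {\rm(a)} and {\rm(b)} of the Main Theorem]
Choose an orthonormal basis with $Av_k=a_kv_k$, and let $E_k$ be the orthogonal projection onto the span of $v_1,\dots,v_k$. Then
\[
A=a_nI+\sum_{k<n}(a_k-a_{k+1})E_k .
\]
Put $w_k=\bra{Mv_k}{v_k}$, so that $s_k(w)=\bra M{E_k}$. The trace of $M$ on a $k$-plane is at least the sum of its $k$ smallest eigenvalues. Hence $s_k(w)\ge s_k(m)$, and Lemma \ref{mu}(ii) gives
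\begin{equation}\label{wm}
\mu_j(w,a)\ge\mu_j(m,a),\qquad j=1,\dots,N.
\end{equation}

Apply the Basic Lemma at $A$. Since $\G$ contains the positive matrices, each $P_j\ge0$. Also $\tr P_j=1$ and $\sum P_j=M$. Therefore
\[
\bra{P_1+\dots+P_l}{E_k}\le\min\{l,s_k(w)\},
\]
with equality for $l=N$. Now
\[
\sum_{j\le l}\lambda_j(A)=l\,a_n+\sum_{k<n}(a_k-a_{k+1})\bra{P_1+\dots+P_l}{E_k},
\]
so Lemma \ref{mu}(iii) shows that
\begin{equation}\label{maj}
\lambda(A)\prec\mu(w,a).
\end{equation}
Part (a) follows from \eqref{maj} and \eqref{wm}. Since $\fg(A)=\fg(I)\prod\lambda_j(A)$, Part (b) follows from \eqref{maj}, \eqref{kar} and \eqref{wm}.
\end{proof}

The comparison with the determinant is a computation on $\R^n$.

\begin{lemma}\label{cap}
Let $0\le m_1\le\dots\le m_n$ have sum $N$. Then
\[
\inf_{x\in\R^n_{>0}}\ \frac{\mu_1(m,x)\cdots\mu_N(m,x)}{(x_1\cdots x_n)^{N/n}}\ =\ C(m)^N,
\]
and this number is positive if and only if \eqref{pos} holds.
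\end{lemma}

\begin{proof}
Write $\pi_{jk}=\pi_{jk}(m)$, $s_k=s_k(m)$ and $t_k=kN/n$. Since $m$ is increasing, $s_k\le t_k$. The weighted AM--GM inequality gives
\begin{equation}\label{amgm}
\mu_j(m,x)\ \ge\ \prod_{k:\,\kappa_{jk}>0}\Bigl(\frac{\pi_{jk}x_k}{\kappa_{jk}}\Bigr)^{\kappa_{jk}}.
\end{equation}
The columns of $\kappa$ sum to $N/n$. Multiplying over $j$ shows that the infimum is at least $C(m)^N$.

Suppose \eqref{pos} fails. Then $s_k\le l<t_k$ for some $k$ and some integer $l$. Let the first $k$ entries of $x$ equal $T>1$ and the others equal $1$. Then $\mu_j(m,x)=1$ for $j>l$, so the quotient is at most $T^{l-t_k}$. Letting $T\to\infty$, we see that the infimum is zero, and hence so is $C(m)$.

Suppose \eqref{pos} holds. Then every $m_k>0$, and
\[
s_k>l\iff t_k>l\qquad\text{for all integers $l$ and }0\le k\le n.
\]
We have $\pi_{jk}>0$ exactly when $s_k>j-1$ and $s_{k-1}<j$. The same holds for $\kappa_{jk}$ with $t$ in place of $s$. Consequently,
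\begin{equation}\label{supp}
\kappa_{jk}>0\ \Rightarrow\ \pi_{jk}>0,\qquad\qquad
\pi_{jk}>0=\kappa_{jk}\ \Rightarrow\ t_{k-1}=j .
\end{equation}
In particular $C(m)>0$.

We claim that there are positive numbers $x_k$, $y_j$ with
\begin{equation}\label{scale}
\pi_{jk}x_k=\kappa_{jk}y_j\qquad\text{whenever }\kappa_{jk}>0.
\end{equation}
List the non-empty intervals $(j-1,j)\cap(t_{k-1},t_k)$ from left to right. Each involves a value of $j$ or a value of $k$ which has not occurred before. So the equations can be solved one after another.

Now cut $[0,N]$ into consecutive blocks at those $t_k$ which are integers. Each interval $[j-1,j]$ and each interval $[t_{k-1},t_k]$ lies in one block. Multiply the $y_j$ and $x_k$ belonging to the $b^{\rm th}$ block by $\epsilon^b$. This preserves \eqref{scale}, so
\[
\prod_jy_j=C(m)^N\prod_kx_k^{N/n}
\qquad\text{and}\qquad
\mu_j(m,x)=y_j+\sum_{k:\,\kappa_{jk}=0}\pi_{jk}x_k .
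\]
By \eqref{supp}, a non-zero term in the last sum has $k$ in the block following that of $j$. Hence $\mu_j(m,x)/y_j\to1$ as $\epsilon\to0$, and the quotient tends to $C(m)^N$.
\end{proof}

\begin{proof}[Proof of Parts {\rm(c)} and {\rm(d)} of the Main Theorem]
Part (c) follows from Part (b) and Lemma \ref{cap}. For Part (d), take an orthonormal basis $v_1,\dots,v_n$ and set
\begin{equation}\label{ext}
\ell_j(B)=\sum_k\pi_{jk}(m)\bra{Bv_k}{v_k},\qquad\fg_m=\ell_1\cdots\ell_N .
\end{equation}
Each $\ell_j$ is positive on positive matrices, and $\ell_j(I)=1$. So $\fg_m$ is a \Ga--Dirichlet operator with eigenvalues $\ell_j$, and $D_I\log\fg_m=\sum m_kv_kv_k^t$. If we choose the basis with $Av_k=a_kv_k$, then $\ell_j(A)=\mu_j(m,a)$. If we choose it with $Mv_k=m_kv_k$, then $D_I\log\fg_m=M$, and Lemma \ref{cap}, applied to the matrices $\sum x_kv_kv_k^t$, shows that $C(m)$ cannot be increased.
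\end{proof}

\begin{proof}[Proof of Corollary \ref{central}]
In the central case $w=m=\frac Nn\one$, so \eqref{maj} says that $\lambda(A)\prec\mu$. Conversely, let $y=T\mu$ with $T$ doubly stochastic, and take the forms \eqref{ext} with $Av_k=a_kv_k$. Then $\prod_i\sum_jT_{ij}\ell_j$ is an $I$-central \Ga--Dirichlet operator with eigenvalues $y$ at $A$. This proves (a). Part (b) is contained in Parts (b) and (d) of the Main Theorem.

For (c), take $\pi=\kappa$ and $x=a$ in \eqref{amgm}. Equality holds for all $j$ exactly when $a_k=a_{k+1}$ for every $k$ such that $t_k=kN/n$ is not an integer. This is the stated condition on multiplicities.

Next let $k(j)$ be the least $k$ with $t_k>j-1$. Then $\kappa_{j,k(j)}$ is a positive integer multiple of $1/n$, so $\mu_j\ge a_{k(j)}/n$. Exactly $\lceil t_k\rceil$ indices $j$ have $k(j)\le k$. Therefore
\[
n^N\prod_j\mu_j\ \ge\ a_n^N\prod_{k<n}\Bigl(\frac{a_k}{a_{k+1}}\Bigr)^{\lceil t_k\rceil}
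=\ (\det A)^{N/n}\prod_{k<n}\Bigl(\frac{a_k}{a_{k+1}}\Bigr)^{\lceil t_k\rceil-t_k}.
\]
If $\gcd(n,N)=1$, every exponent $\lceil t_k\rceil-t_k$ here is at least $1/n$. This gives \eqref{gain}.
\end{proof}

\section{Operators Which Are Not Hyperbolic.}

In this section the Basic Lemma is not available. Instead we split a polynomial according to the degree of one variable, in the manner of the inductive proof of Harris' correlation inequality \cite{Ha}.

\begin{lemma}\label{lemray}
Let $p\ne0$ be a homogeneous Rayleigh polynomial of degree $N\ge0$ on $\R^n$, and let $w=D_\one\log p$. Then
\begin{equation}\label{scalar}
p(x)\ \ge\ p(\one)\prod_{j=1}^N\mu_j(w,x)\qquad\text{whenever }x_1\ge\dots\ge x_n>0.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$ or $N=0$, there is equality. Otherwise write
\[
p(x)=\sum_{r\in R}x_1^r\,p_r(x_2,\dots,x_n),\qquad R=\{r:p_r\ne0\}.
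\]
Since $r!\,p_r$ is the restriction of $\partial_1^rp$ to $x_1=0$, each $p_r$ is Rayleigh, of degree $N-r$. For $r\in R$ put
\[
c_r=p_r(\one)/p(\one),\qquad w^r=D_\one\log(x_1^rp_r).
\]
Then $\sum c_r=1$ and $\sum c_rw^r=w$. The first entry of $w^r$ is the integer $r$. So the first $r$ of the numbers $\mu_j(w^r,x)$ equal $x_1$, and the others are the averages attached to $p_r$ and $(x_2,\dots,x_n)$. The induction hypothesis gives
\begin{equation}\label{ind}
\frac{p(x)}{p(\one)}\ \ge\ \sum_{r\in R}c_r\prod_{j=1}^N\mu_j(w^r,x).
\end{equation}

The set $R$ has no gaps. Indeed, suppose $r\in R$ and $r+1\notin R$, and let $\varphi(t)=\partial_1^rp(t,1,\dots,1)$. Then $\varphi(0)>0$ and $\varphi'(0)=0$. On $[0,\infty)$ the function $\log\varphi$ is non-decreasing, and it is concave by \eqref{ray}. So $\varphi$ is constant, and $r=\max R$.

Suppose $r,r+1\in R$ and $i\ge2$. Inequality \eqref{ray} for $q=\partial_1^rp$ and the indices $1,i$, at the point $(0,1,\dots,1)$, reads
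\[
p_r(\one)\,\partial_ip_{r+1}(\one)\ \le\ p_{r+1}(\one)\,\partial_ip_r(\one),
\qquad\text{that is,}\qquad w_i^{r+1}\le w_i^r .
\]
Hence $s_k(w^r)=N-\sum_{i>k}w^r_i$ is non-decreasing in $r$ for each $k\ge1$. By Lemma \ref{mu}(ii), each $\mu_j(w^r,x)$ is a positive non-decreasing function of $r\in R$. Chebyshev's sum inequality, applied $N-1$ times, now gives
\begin{equation}\label{cheb}
\sum_rc_r\prod_j\mu_j(w^r,x)\ \ge\ \prod_jy_j,
\qquad\text{where}\quad y_j=\sum_rc_r\,\mu_j(w^r,x).
\end{equation}

The vector $y$ is decreasing. The expression in Lemma \ref{mu}(iii) is concave in $w$, and it is affine in $w$ when $l=N$. Hence $y\prec\mu(w,x)$. Combining \eqref{ind}, \eqref{cheb} and \eqref{kar} proves \eqref{scalar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmray}]
The $p_h$ have non-negative coefficients and are not all zero, so $\fg(I)=p_h(\one)>0$. Let $M=D_I\log\fg$. The diagonal of $h^tMh$ is $w=D_\one\log p_h$, so $M\ge0$ and $\tr M=N$. Given $A>0$, choose $h$ with $A=h\operatorname{diag}(a)h^t$. Then $\fg(A)=p_h(a)$, and \eqref{wm} holds as before. So Lemma \ref{lemray} gives \eqref{stair}, and Lemma \ref{cap} then gives \eqref{det}.
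\end{proof}

\begin{note}
For multi-affine polynomials the Rayleigh condition is also necessary. Let $p$ be multi-affine and homogeneous of degree $N\ge2$, with non-negative coefficients and $p(\one)=1$. At $x=(1+t,1,\dots,1,1-t)$, $0<t<1$, inequality \eqref{scalar} becomes
\[
1+w_1t-w_nt-t^2\,\partial_1\partial_np(\one)\ \ge\ (1+w_1t)(1-w_nt).
\]
This is \eqref{ray} for $q=p$ and the indices $1,n$ at the point $\one$. So if \eqref{scalar} holds after every permutation and positive rescaling of the variables, then \eqref{ray} holds for $q=p$. It passes to the derivatives of $p$ on letting variables tend to infinity.
\end{note}

\begin{note}
Sections 2 and 3 apply word for word to hermitian matrices, with ${\rm U}(n)$ in place of ${\rm O}(n)$.
\end{note}

\section{Replacing the Determinant.}

We now prove Theorem \ref{jordan}. For Jordan algebras we refer to \cite[Chs.~II, III]{FK}. The implication (1)$\Rightarrow$(2) is trivial.

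\begin{proof}[Proof that {\rm(3)$\Rightarrow$(1)}]
Write $x\in K$ as $\sum\theta_jc_j$ in a Jordan frame. Then $\fh(\sum t_jc_j)=\prod t_j^{\nu_j}$ for some positive integers $\nu_j$. So $\theta_j>0$, $c_j\in\overline K$ and $\bra{D_e\log\fh}{c_j}=\nu_j$. By the Basic Lemma, the $\fg$-eigenvalues of $x$ are $\sum_jb_{ij}\theta_j$ with $b_{ij}=\bra{P_i}{c_j}\ge0$. The row sums of $b$ are $1$ and its column sums are $N\nu_j/d$. The AM--GM inequality in each row gives $\fg(x)/\fg(e)\ge\prod\theta_j^{N\nu_j/d}=\fh(x)^{N/d}$.
\end{proof}

For the converse, let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\fh$. Their power sums are polynomials. By completeness, $|x|^2=\sum\lambda_i(x)^2$ defines an inner product on $V$, which we use from now on. It satisfies $\bra ex=\sum\lambda_i(x)$, so $D_e\log\fh=e$. The cone $\overline K$ contains no line, so $K^*$ is the closure of
\[
\Int K^*=\{y:\bra yz>0\ \ \forall\,z\in\overline K\setminus\{0\}\}.
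\]

Factor $\fh=\prod\fh_i^{k_i}$ into distinct real irreducible polynomials with $\fh_i(e)=1$. Each $\fh_i$ is $e$-hyperbolic, and its cone contains $K$. Let $r=\sum\deg\fh_i$. Since $\prod\fh_i$ is square-free, the set $U$ of points having $r$ distinct eigenvalues is open and dense. On $U$ these eigenvalues $\theta_1>\dots>\theta_r$ are smooth. Near a given $x\in U$, each $\theta_j$ is a simple eigenvalue of one factor $\fh_i$, and its multiplicity for $\fh$ is $\nu_j=k_i$.

Put $P_j=D_x\theta_j$. By the Basic Lemma for $\fh_i$, the form $\bra{P_j}\cdot$ is non-negative on the cone of $\fh_i$, with $\bra{P_j}e=1$ and $\bra{P_j}x=\theta_j$. Therefore $P_j\in K^*$ and
\begin{equation}\label{between}
\lambda^{\fh_i}_{\min}(y)\ \le\ \bra{P_j}y\ \le\ \lambda^{\fh_i}_{\max}(y)\qquad\forall\,y\in V.
\end{equation}
In particular $\nu_j\bra{P_j}y^2\le|y|^2$ for all $y$, so
\begin{equation}\label{norm}
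|P_j|^2\le1/\nu_j .
\end{equation}
The next two lemmas show that (2)$\Rightarrow$(3).

\begin{lemma}
Condition {\rm(2)} implies $K^*\subset\overline K$.
\end{lemma}

\begin{proof}
Let $x\in U$, $P=P_r$ and $\nu=\nu_r$. We first show that $P\in\overline K$. Adding a multiple of $e$ to $x$ does not change $P$, so for this we may assume $\theta_r(x)=0$.

Suppose that $e-\nu P\in\Int K^*$. Then $\frac Nde-bP\in\Int K^*$ for some positive integers $b,N$ with $b/N>\nu/d$. Pairing with $e$ shows that $b<N$. Put
\[
Q=\frac1{N-b}\Bigl(\frac Nd\,e-bP\Bigr),\qquad\fg(y)=\bra Py^b\bra Qy^{N-b}.
\]
Both linear factors are positive on $K$ and equal $1$ at $e$, and $D_e\log\fg=\frac Nde$. So $\fg$ is $\fh$-central. As $\epsilon\downarrow0$ we have $x+\epsilon e\in K$ and $\fg(x+\epsilon e)^{1/N}=O(\epsilon^{b/N})$, while $\fh(x+\epsilon e)^{1/d}$ has exact order $\epsilon^{\nu/d}$. This contradicts (2).

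Hence there is a non-zero $z\in\overline K$ with $\bra ez\le\nu\bra Pz$. Let $\beta=\lambda^{\fh_i}_{\max}(z)$, where $\fh_i$ is the factor to which $\theta_r$ belongs. The $\fh$-eigenvalues of $z$ are non-negative, and $\beta$ occurs at least $\nu$ times among them. By \eqref{between},
\[
\bra ez\ \le\ \nu\bra Pz\ \le\ \nu\beta\ \le\ \bra ez .
\]
So equality holds throughout. The remaining $d-\nu$ eigenvalues of $z$ vanish, and $|z|^2=\nu\beta^2$. By \eqref{norm}, $\bra Pz=\beta\ge|P||z|$. Thus $P$ is a positive multiple of $z$, and $P\in\overline K$.

Now if $x\in U\cap K^*$, then $\theta_r(x)=\bra{P_r}x\ge0$, so $x\in\overline K$. Such points are dense in $K^*$.
\end{proof}

\begin{lemma}[cf. Wei \cite{We}]
If $K^*\subset\overline K$, then {\rm(3)} holds.
\end{lemma}

\begin{proof}
Fix $x\in U$ and put $c_j=\nu_jP_j$. These vectors lie in $K^*\subset\overline K$, so $\bra{c_i}{c_j}\ge0$. Differentiating $\sum\nu_j\theta_j=\bra ex$ and $\sum\nu_j\theta_j^2=|x|^2$ gives
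\[
e=\sum c_j,\qquad x=\sum\theta_jc_j .
\]
Since $\bra{c_j}e=\nu_j$, we get
\[
\sum_{i,j}\bra{c_i}{c_j}(\theta_i-\theta_j)^2=2\sum_j\nu_j\theta_j^2-2|x|^2=0 .
\]
Hence $\bra{c_i}{c_j}=\nu_j\delta_{ij}$.

Let $y=\sum t_jc_j$ with distinct $t_j$. The Basic Lemma at $y$ gives $\lambda_i(y)=\sum_jb_{ij}t_j$, where $b_{ij}\ge0$ has row sums $1$ and column sums $\nu_j$. On the other hand,
\[
\sum_i\lambda_i(y)^2=|y|^2=\sum_j\nu_jt_j^2=\sum_{i,j}b_{ij}t_j^2 .
\]
By strict convexity of $t^2$, each row of $b$ has a single non-zero entry. So $y$ has the eigenvalues $t_j$ with multiplicities $\nu_j$, and $y\in U$. Let $c_j'$ be the vector attached to the eigenvalue $t_j$ of $y$, as $c_j$ was attached to $\theta_j$. Differentiating this eigenvalue in the direction $c_j$ gives $\bra{c'_j}{c_j}=\nu_j=|c_j|^2=|c_j'|^2$. Hence $c_j'=c_j$.

Let $T$ be the symmetric trilinear form with $T(y,y,y)=\sum\lambda_i(y)^3$. Define a commutative product on $V$ by $\bra{u\circ v}z=T(u,v,z)$. The multiplication operators $L_u$ are self-adjoint. For $y$ as above,
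\[
y\circ y=\tfrac13D_y\textstyle\sum\lambda_i^3=\sum t_j^2c_j .
\]
Comparing coefficients in $t$ gives $c_i\circ c_j=\delta_{ij}c_j$. Thus $e\circ x=x$ and $x^2\circ x^2=x\circ(x\circ x^2)$ for all $x\in U$, and so for all $x\in V$. The derivative of the second identity is
\[
4L_{x^2}L_x=L_{x\circ x^2}+L_xL_{x^2}+2L_x^3 .
\]
Subtracting the adjoint equation gives $5[L_{x^2},L_x]=0$, which is the Jordan identity. So $V$ is a Euclidean Jordan algebra with unit $e$.

The minimal polynomial has degree $r$ on the dense set $U$. Hence $V$ has rank $r$, and $c_1,\dots,c_r$ is a Jordan frame. Decompose $V$ into simple ideals $V_\alpha$. On $V_\alpha$ the associative inner product is a multiple $n_\alpha\tr(u\circ v)$ of the trace form \cite[\S III.4]{FK}. Each $c_j$ is primitive, so it lies in some $V_\alpha$, and then $\nu_j=|c_j|^2=n_\alpha$. We conclude that $\fh(x)=\prod_j\theta_j^{\nu_j}=\prod_\alpha\det_\alpha(x)^{n_\alpha}$ on $U$, and therefore on $V$.
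\end{proof}

\section{Examples and Applications.}

\begin{example}[The constant]
Write $t_+=\max\{t,0\}$. Formula \eqref{C} gives
\begin{align*}
N=1:&\qquad C(m)=n\,(m_1\cdots m_n)^{1/n},\\
N=n:&\qquad C(m)^n=\prod_{k<n}(m_1+\dots+m_k-k+1)_+,\\
N=2,\ n=3:&\qquad C(m)^6=\bigl(\tfrac{27}4\bigr)^2\,m_1^2(1-m_1)\,m_3^2(1-m_3)_+ .
\end{align*}
Whenever $C(m)>0$, Proposition 1.6 of \cite{HL3} turns \eqref{det} into the gradient bound
\[
\det\bigl(D_B\,\fg^{1/N}\bigr)\ \ge\ n^{-n}C(m)^n\,\fg(I)^{n/N}\qquad\forall\,B\in\G .
\]
\end{example}

\begin{example}[The lower bound]\label{ex2}
For $n=2N$, every $I$-central \Ga--Dirichlet operator satisfies
\[
\fg(A)\ \ge\ \fg(I)\prod_{j=1}^N\frac{a_{2j-1}+a_{2j}}2\qquad\text{when }a_{n-1}+a_n>0.
\]
Inequality \eqref{HL} has geometric means in place of these arithmetic means, and it requires $A>0$.

For $n=3$ and $N=2$ the central bound is $\frac19(2a_1+a_2)(a_2+2a_3)$. The polynomial $\frac13(A_{22}^2+2A_{11}A_{33})$ is $I$-central, and all its $p_h$ have non-negative coefficients. It equals $1$ at $\operatorname{diag}(t,1,t^{-1})$, so it violates this bound for $t>1$. Thus the coefficient condition alone does not suffice in Theorem \ref{thmray}.

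On the other hand, let $f=\xi^2+c\,\xi\eta+\eta^2$ with $\sqrt2\le c<2$. All second partial derivatives of $\log f$ are non-positive on the positive quadrant. It follows that $f(A_{11},A_{22})$ satisfies the hypothesis of Theorem \ref{thmray}. It is not hyperbolic.
\end{example}

The base point $I$ may be replaced by any $B>0$. For a \Ga--Dirichlet operator $\fg$, let $m(B)$ be the increasing spectrum of $M_B=B^{1/2}(D_B\log\fg)B^{1/2}$, and put $R(B)=\fg(B)^{1/N}(\det B)^{-1/n}$.

\begin{cor}
For every \Ga--Dirichlet operator,
\[
\inf_{A>0}R(A)\ =\ \sup_{B>0}\ C(m(B))\,R(B).
\]
In particular, $\fg^{1/N}$ majorizes a positive multiple of $\det^{1/n}$ if and only if $m(B)$ satisfies \eqref{pos} for at least one $B>0$.
\end{cor}

\begin{proof}
The operator $A\mapsto\fg(B^{1/2}AB^{1/2})$ is \Ga--Dirichlet, of type $m(B)$. Applying \eqref{det} to it gives $\inf R\ge C(m(B))R(B)$. For the reverse inequality we may assume $\inf R>0$. Then for each $\epsilon>0$ the function $\log R(B)+\epsilon\log\tr(B+B^{-1})$ attains its minimum at some $B>0$. At that point
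\[
\frac1NM_B-\frac1nI=-\epsilon\,\frac{B-B^{-1}}{\tr(B+B^{-1})} .
\]
So $m(B)\to\frac Nn\one$ and $C(m(B))\to1$ as $\epsilon\to0$, while $R(B)\ge\inf R$.
\end{proof}

Determinant majorization controls $u$ by the $L^n$ norm of $\fg(D^2u)^{1/N}$. It cannot by itself give a smaller exponent, as the Monge--Amp\`ere operator shows. Corollary \ref{central} can. We do not claim that the exponent below is the best one.

\begin{cor}
Let $n\ge3$, $N\le n/2$ and $\gcd(n,N)=1$. Define $q<n$ by
\[
\frac1q=\frac1n+\frac1{Nn^2(n-1)} .
\]
Let $\fg$ be an $I$-central \Ga--Dirichlet operator of degree $N$ with $\fg(I)=1$, and let $\Omega$ be an open subset of the unit ball. If $u\in C^2(\Omega)\cap C(\overline\Omega)$ and $D^2u\in\overline\G$ in $\Omega$, then
\[
\min_{\partial\Omega}u-\min_{\overline\Omega}u\ \le\ C_n\,\bigl\|\fg(D^2u)^{1/N}\bigr\|_{L^q(\Omega)} .
\]
\end{cor}

\begin{proof}
Below, $c_n$ and $C_n$ denote positive constants depending only on $n$. Let $A>0$ and $Z\in\G$. The eigenvalues of $Z$ with respect to the hyperbolic direction $A$ are positive, and the largest one, $\lambda$, satisfies $\lambda A-Z\in\overline\G$. By centrality the trace is non-negative on $\overline\G$, so $\lambda\ge\tr Z/\tr A$. Hence
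\[
\fg(A+Z)\ \ge\ \fg(A)(1+\lambda)\ \ge\ \fg(A)\,(\tr Z/\tr A)^{1/n}.
\]
We combine this with \eqref{gain} and $a_1/a_n\ge\tr A/(n(\det A)^{1/n})$ to get
\begin{equation}\label{mix}
\fg(A+Z)\ \ge\ c_n\,(\det A)^{\frac Nn-\frac1{n^2}}\,(\tr Z)^{\frac1n}.
\end{equation}
If $Z$ lies in the \Ga\ cone of $\sigma_{n-1}$, then any two of its ordinary eigenvalues have positive sum, and $\tr Z\ge\sigma_{n-1}(Z)^{1/(n-1)}$ by Maclaurin's inequality. Since $n/N\ge2$, Corollary \ref{central}(b) shows that such a $Z$ lies in $\G$.

Put $f=\fg(D^2u)^{1/N}$. By homogeneity it suffices to prove $u\ge-C_n$ when $\min_{\partial\Omega}u=0$ and $\|f\|_q<1$. The set $S=\{u\le-1\}$ is compact in $\Omega$. Choose a smooth $\varphi>0$ on the closed unit ball with $\varphi>f$ on $S$ and $\|\varphi\|_q\le1$.

For $k=n-1$ and $k=n$, the equation $\sigma_k(D^2z_k)=\varphi^q$ has a smooth solution on the closed ball, with zero boundary values and with $D^2z_k$ in the \Ga\ cone of $\sigma_k$ \cite{CNS}. Because $k>n/2$, it satisfies $0\ge z_k\ge-C_n(\int\varphi^q)^{1/k}$ (\cite{Wa}, \cite{KT}). By \eqref{mix} and the choice of $q$,
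\[
\fg(D^2z_n+D^2z_{n-1})\ \ge\ c_n\,\varphi^{\,q\left(\frac Nn-\frac1{n^2}+\frac1{n(n-1)}\right)}=\ c_n\,\varphi^N .
\]
So a constant multiple $\psi$ of $z_n+z_{n-1}$ has $D^2\psi\in\G$, $\fg(D^2\psi)\ge\varphi^N$ and $-C_n\le\psi\le0$.

If $u-\psi$ attained its minimum over $\overline\Omega$ at a point of $S$, we would have $D^2u\ge D^2\psi$ there, and hence $f\ge\varphi$, which is false. So the minimum is attained outside $S$, where $u-\psi>-1$. Therefore $u\ge-1-C_n$.
\end{proof}

\end{document}
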